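\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Cs}{\mathcal C}
\newcommand{\NN}{\mathcal N_N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{Dependence on the Depth in Weyl Laws for Open Quantum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every smooth cutoff, every $\nu\ge1$ and large $N$, the quantum open baker's map has at most $CN^\delta\nu^{1-\delta}$ eigenvalues of modulus at least $M^{-\nu}$. The previous bound was $CN^\delta\nu^{s(1-\delta)}$ and required an $s$-Gevrey cutoff. For such cutoffs we prove the bound $CN^\delta(\nu+\nu^{2s}/N)^{1-\delta}$ for all $N$ and $\nu\ge1$. For every alphabet avoiding the two extreme digits, a random $s$-Gevrey cutoff almost surely attains this bound throughout $N^{1/(2s-1)}\le\nu\le N^{1/s}$.
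\end{abstract}

\maketitle

\section{Introduction}

Open quantum maps are matrices that imitate the propagator of a chaotic scattering system, with eigenvalues in the role of resonances. Fractal Weyl bounds control the number of eigenvalues in an annulus by the dimension of the trapped set. This paper studies how that number depends on the inner radius of the annulus for the quantum open baker's map.

Fix a \emph{base}, a nonempty \emph{alphabet} and a \emph{cutoff},
\[
M\ge2,\qquad \A\subset\{0,\dots,M-1\},\qquad \chi\in C_c^\infty((0,1);[0,1]).
\]
Throughout, $N=KM$ with $K\in\mathbb N$, and $\ell^2_N=\ell^2(\Z/N\Z)$. The quantum open baker's map is
\[
B_N=\sum_{a\in\A}\F_N^*\Pi_a^*\,\chi_K\F_K\chi_K\,\Pi_a:\ \ell^2_N\to\ell^2_N.
\]
Here $\F_N$ is the matrix $(N^{-1/2}e^{-2\pi ijm/N})$, the operator $\chi_K$ is multiplication by $\chi(j/K)$, and $\Pi_au(j)=u(j+aK)$ for $0\le j<K$. It quantizes the relation
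\[
(y,\eta)\mapsto\Big(My-a,\frac{\eta+a}M\Big),\qquad \frac aM<y<\frac{a+1}M,\quad a\in\A,
\]
whose trapped trajectories lie in $\Cs\times\Cs$, where
\[
\Cs=\Big\{\sum_{i\ge1}a_iM^{-i}:a_i\in\A\Big\},\qquad \delta=\dim\Cs=\frac{\log|\A|}{\log M}.
\]
We count eigenvalues, with algebraic multiplicity, down to the \emph{depth} $\nu$:
\[
\NN(\nu)=\big|\operatorname{Spec}(B_N)\cap\{|\lambda|\ge M^{-\nu}\}\big|.
\]

Li \cite{Li} proved that $\NN(\nu)=\OO(N^\delta)$ for each fixed $\nu$. To guess the dependence on $\nu$, note that a state can be confined to a square of side $\tau\sim\sqrt{\nu/N}$ up to an error $M^{-\nu}$. The $\tau$-neighborhood of $\Cs\times\Cs$ holds about $N\tau^{2-2\delta}\sim N^\delta\nu^{1-\delta}$ states. Our first result gives this upper bound.

\begin{theorem}\label{t:smooth}
There are constants $C_0,C$ such that for all $N$, all $\nu\ge1$ and all integers $n\ge C_0\nu$,
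\begin{equation}\label{e:main}
\NN(\nu)\le CN^\delta\Big(n+N^{-1}\|\chi^{(n)}\|_\infty^{2/n}\Big)^{1-\delta}.
\end{equation}
In particular, for each $\nu\ge1$ and all $N\ge N_0(\nu,\chi)$,
\begin{equation}\label{e:sj}
\NN(\nu)\le CN^\delta\nu^{1-\delta}.
\end{equation}
The constants $C_0,C$ depend only on $M$, except that for $|\A|=1$ the constant $C$ also depends on a lower bound for the distance from $\supp\chi$ to $\{0,1\}$.
\end{theorem}

If $|\A|\ge2$ and $\Cs\not\subset\supp\chi$, the proof gives the same bounds with some $\delta'<\delta$ in place of $\delta$, where $\delta'$ and $C$ depend on $\supp\chi$. This case occurs for every cutoff when $\A$ contains $0$ or $M-1$, as in the standard example $M=3$, $\A=\{0,2\}$.

For $s>1$, let $\mathcal G^s_c$ consist of those $\chi\in C_c^\infty((0,1);[0,1])$ with $\|\chi^{(n)}\|_\infty\le C^{n+1}(n!)^s$ for some $C$ and all $n$. For these Gevrey cutoffs, \cite[Theorem 2]{Li} gives
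\begin{equation}\label{e:li}
\NN(\nu)\le CN^\delta\nu^{s(1-\delta)}.
\end{equation}
The numerical experiments of \cite{Li} suggested the exponent $1-\delta$ when $\chi=1$ near $\Cs$, and this was left unexplained. The next theorem allows $\nu$ to grow with $N$.

\begin{theorem}\label{t:gevrey}
Let $\chi\in\mathcal G^s_c$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that for all $N$ and all $\nu\ge1$,
\begin{equation}\label{e:gev}
\NN(\nu)\le CN^\delta\Big(\nu+\frac{\nu^{2s}}N\Big)^{1-\delta}.
\end{equation}
\item[(b)] If $\chi=1$ near $\Cs$, then for each $\epsilon>0$ there is a constant $C$ such that \eqref{e:sj} holds for all $N$ and all $1\le\nu\le N^{1/s-\epsilon}$.
\end{enumerate}
\end{theorem}

Both \eqref{e:li} and \eqref{e:gev} are trivial for $\nu\ge N^{1/s}$, and below this depth \eqref{e:gev} implies \eqref{e:li}. Part (a) gives \eqref{e:sj} for $\nu\le N^{1/(2s-1)}$. We show that this range cannot be enlarged for general Gevrey cutoffs, and we find the order of $\NN(\nu)$ beyond it.

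Let $\chi_0\in\mathcal G^s_c$. Put $e_j(x)=\cos2\pi jx$ for $j\ge0$ and $e_j(x)=\sin2\pi jx$ for $j<0$. Let $X_j$ be independent and uniform on $[-1,1]$, and set
\begin{equation}\label{e:random}
\chi=\chi_0\cdot\Big(1-\varepsilon\sum_{j\in\Z}e^{-|j|^{1/s}}(1-X_je_j)\Big),\qquad
0<\varepsilon\le\Big(2\sum_{j\in\Z}e^{-|j|^{1/s}}\Big)^{-1}.
\end{equation}
This cutoff does not depend on $N$. It lies in $\mathcal G^s_c$, with constants uniform in the $X_j$, and it tends to $\chi_0$ as $\varepsilon\to0$.

\begin{theorem}\label{t:lower}
Assume that $0,M-1\notin\A$ and $\chi_0>0$ on $\Cs$. There are constants $c,C>0$ such that almost surely, for all sufficiently large $N$, the cutoff \eqref{e:random} satisfies
\[
cN^\delta\Big(\frac{\nu^{2s}}N\Big)^{1-\delta}\le\NN(\nu)\le CN^\delta\Big(\frac{\nu^{2s}}N\Big)^{1-\delta}
\quad\text{for all}\quad N^{\frac1{2s-1}}\le\nu\le N^{\frac1s}.
\]
\end{theorem}

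At $\nu=N^{1/(2s-1)}$ this reads $\NN(\nu)\asymp N^\delta\nu^{1-\delta}$. The inequality \eqref{e:main} is also attained at every large fixed depth.

\begin{theorem}\label{t:fixed}
Assume that $0,M-1\notin\A$. There are $c,C,\nu_0>0$ with the following property. For each $\nu\ge\nu_0$ and all sufficiently large $N$, there is a cutoff $\chi$, depending on $N$ and $\nu$, such that with $n=\lceil C_0\nu\rceil$,
\[
N^{-1}\|\chi^{(n)}\|_\infty^{2/n}\le Cn,\qquad \NN(\nu)\ge cN^\delta\nu^{1-\delta}.
\]
\end{theorem}

We do not obtain a matching lower bound for a fixed Gevrey cutoff when $\nu=o(N^{1/(2s-1)})$. In particular, we do not prove the conjectured lower bound $cN^\delta$ with both $\chi$ and $\nu$ fixed.

Fractal Weyl bounds go back to Sj\"ostrand \cite{Sj}, whose result for analytic operators corresponds to \eqref{e:sj}. At fixed depth, smooth versions were proved by Sj\"ostrand--Zworski \cite{SZ} and, for open quantum maps, by Nonnenmacher--Sj\"ostrand--Zworski \cite{NSZ}. For $B_N$ with $N=M^k$, Dyatlov--Jin \cite{DJ} proved the bound $\OO(N^{\min(2\nu+2\delta-1,\delta)+\epsilon})$. Cunningham \cite{Cu} lowered this exponent in part of the range $\nu<(1-\delta)/2$, which is disjoint from ours. For the Walsh quantization, Nonnenmacher--Zworski \cite{NZ} obtained a fractal Weyl law by computing the spectrum.

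Our upper bounds use a logarithmic escape function as in \cite{SZ,NSZ}, together with a quantitative form of the one-step propagation estimates of \cite{DJ,Li}. The gain over \cite{Li} comes from localizing in position and frequency at the same scale, which is much coarser than the displacement caused by the cutoff. For the lower bounds we construct complex cutoffs with many eigenvalues, in the spirit of the quasimode arguments of Tang--Zworski \cite{TZ} and Stefanov \cite{St}. The idea of passing from one complex example to typical real ones comes from Christiansen \cite{Ch} and Christiansen--Hislop \cite{CH}; see also J\'ez\'equel \cite{Je}. The exponent $1/(2s-1)$ also appears in the Gevrey calculus of Hitrik--Lascar--Sj\"ostrand--Zerzeri \cite{HLSZ}.

\section{Open quantum maps}

This section contains two estimates on the discrete Fourier transform and a propagation estimate with explicit dependence on the number of derivatives used.

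\subsection{Preliminaries}
Let $d$ be the distance on $\T=\R/\Z$. A function $f$ on $\T$ acts on $\ell^2_N$ as multiplication by $f(j/N)$, and we write $f^\F=\F_N^*f\F_N$. On the line, $\hat f(\xi)=\int e^{-2\pi ix\xi}f(x)\,dx$.

\begin{lemma}\label{l:jackson}
If $n\ge1$, $f\in C^n(\T)$, and $U,V\subset\T$ satisfy $d(U,V)\ge r>0$, then
\[
\|\one_Uf^\F\one_V\|\le(Nr)^{-n}\|f^{(n)}\|_\infty.
\]
\end{lemma}

\begin{proof}
By Favard's theorem \cite[Chapter 7]{DL}, a real $f\in C^n(\T)$ is uniformly within $\frac\pi2(2\pi T)^{-n}\|f^{(n)}\|_\infty$ of a trigonometric polynomial of degree at most $T-1$. Take $T=\lceil Nr\rceil$ and treat real and imaginary parts separately. We obtain $q$ of degree less than $Nr$ with $\|f-q\|_\infty\le(Nr)^{-n}\|f^{(n)}\|_\infty$. Since $q^\F$ is a combination of shifts by fewer than $Nr$ sites, $\one_Uq^\F\one_V=0$.
\end{proof}

\begin{lemma}\label{l:rank}
Let $U,V$ be arcs of lengths $\tau$ and $2\tau$, where $\tau\le1/4$ and $E=N\tau^2\ge1$. Then $\one_U\F_N^*\one_V$ is within $2^{-E}$ in norm of an operator of rank at most $101E$.
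\end{lemma}

\begin{proof}
Up to diagonal unitary factors, the nonzero entries are $N^{-1/2}e^{2\pi iuv/N}$ with integers $0\le u\le N\tau$ and $0\le v\le2N\tau$. The $h$-th term of the exponential series gives a matrix of rank at most one and norm at most $\sqrt{6E}\,(4\pi E)^h/h!$. For $h\ge100E$ this is at most $\sqrt{6E}\,2^{-h}$, and the sum of these terms is less than $2^{-E}$.
\end{proof}

\subsection{One-step propagation}
As in \cite[\S5]{DJ}, it is useful to separate the two cutoffs. For complex $\chi_1,\chi_2\in C_c^\infty((0,1))$, put
\[
B_N(\chi_1,\chi_2)=\sum_{a\in\A}\F_N^*\Pi_a^*(\chi_1)_K\F_K(\chi_2)_K\Pi_a,\qquad B_N(\chi)=B_N(\chi,\chi).
\]
The norm of $B_N(\chi_1,\chi_2)$ is at most $\|\chi_1\|_\infty\|\chi_2\|_\infty$. Define
\[
\phi_a(x)=\frac{x+a}M,\qquad S_\chi=\bigcup_{a\in\A}\phi_a(\supp\chi),\qquad \Phi:\T\to\T,\quad\Phi(y)=My.
\]

\begin{proposition}\label{p:onestep}
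Let $B=B_N(\chi_1,\chi_2)$, where
\begin{equation}\label{e:R}
\|\chi_i\|_\infty\le1,\qquad\|\chi_i^{(n)}\|_\infty\le R^n,\qquad i=1,2.
\end{equation}
If $d(U,\Phi(V\cap S_{\chi_2}))\ge r>0$, then
\[
\|\one_UB\one_V\|\le M^{3/2}\Big(\frac{MR}{Nr}\Big)^n.
\]
If $d(U,\Phi(V\cap S_{\chi_1}))\ge r>0$, then the same bound holds for $\one_V^\F B\one_U^\F$.
\end{proposition}

\begin{proof}
Define $\mathcal D$ on the standard basis of $\ell^2_N$ by $\mathcal D\mathbf e_j=\sqrt M\,\mathbf e_{Mj}$. Then $\Pi_a\F_N\mathcal D\Pi_a^*=\F_K$. Writing $\chi_i^a(x)=\chi_i(Mx-a)$ for $x\in[0,1]$, we get
\[
B=\sum_{a\in\A}(\chi_1^a)^\F\,\mathcal D\,\chi_2^a.
\]
The operator $\mathcal D\chi_2^a\one_V$ has norm at most $\sqrt M$, and its range is supported in $\Phi(V\cap S_{\chi_2})$. The first claim now follows from Lemma \ref{l:jackson}. The second follows because $\F_NB\F_N^*$ is the transpose of $B_N(\chi_2,\chi_1)$.
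\end{proof}

\section{Propagation of singularities}

We now cut phase space into squares and view $B_N$ as a block matrix. After conjugation by a weight, only the blocks near the trapped set will be of significant size.

\subsection{Propagation between squares}\label{s:squares}
Fix integers $n\ge M+2$ and $Q\ge4$, put $\tau=1/Q$, and assume that
\begin{equation}\label{e:tau}
N\tau^2\ge8n.
\end{equation}
For $i\in\Z/Q\Z$, let $x_i=i\tau$ and $I_i=[x_i,x_i+\tau)$. We smooth these intervals by the Ehrenpreis construction \cite[\S\S1.3--1.4]{Ho}. Convolve $n$ uniform probability densities of width $\tau/(2n)$ with a smooth one of width $\tau/2$, all centered at $0$. The result $\varphi$ is supported in $[-\tau/2,\tau/2]$ and satisfies $\|\varphi^{(n)}\|_{L^1}\le(4n/\tau)^n$. Put
\[
g_j=\one_{I_j}*\varphi,\qquad\tilde g_j=g_{j-1}+g_j+g_{j+1}.
\]
Then $\sum_jg_j=1$ and $\tilde g_jg_j=g_j$. Both functions take values in $[0,1]$ and are supported within $3\tau$ of $x_j$. By \eqref{e:tau}, their $n$-th derivatives are bounded by $(N\tau/2)^n$.

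The maps $\mathcal Ju=(\one_{I_i}g_j^\F u)_{i,j}$ and $\mathcal J'(u_{ij})=\sum_{i,j}\tilde g_j^\F\one_{I_i}u_{ij}$ satisfy $\mathcal J'\mathcal J=I$. Hence an operator $B$ on $\ell^2_N$ has the same nonzero eigenvalues, with multiplicity, as the block matrix $\mathcal JB\mathcal J'$ with entries
\[
B_{i'j',ij}=\one_{I_{i'}}\,g_{j'}^\F\,B\,\tilde g_j^\F\,\one_{I_i}.
\]
We measure the deviation from the classical dynamics by
\[
\Delta_\chi(x',x)=\inf_{y\in S_\chi}\big(d(x',My)+Md(y,x)\big)\ \ge\ d(x',Mx).
\]

\begin{proposition}\label{p:blocks}
Let $B=B_N(\chi_1,\chi_2)$ satisfy \eqref{e:R}, and let $\Lambda\ge8M\max(\tau,R/N)$. Then
\begin{equation}\label{e:t}
\|B_{i'j',ij}\|\le t^{-n},\qquad
t:=\max\Big(1,\frac{\Delta_{\chi_2}(x_{i'},x_i)}\Lambda,\frac{\Delta_{\chi_1}(x_j,x_{j'})}\Lambda\Big).
\end{equation}
\end{proposition}

\begin{proof}
1. Every block has norm at most $1$. Suppose that $\Delta=\Delta_{\chi_2}(x_{i'},x_i)\ge\Lambda$, and put $r=\Delta/(8M)\ge\tau$. Let $U,V$ be the $r$-neighborhoods of $I_{i'},I_i$. Then
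\[
d(U,\Phi(V\cap S_{\chi_2}))\ge\Delta-(M+1)(r+\tau)\ge4Mr.
\]
We insert $\one_U$ and $\one_V$ on the two sides of $B$ and bound the two errors by Lemma \ref{l:jackson}. Since $M^{3/2}\le2^n$, Proposition \ref{p:onestep} gives
\[
\|B_{i'j',ij}\|\le2\Big(\frac\tau{2r}\Big)^n+M^{3/2}\Big(\frac R{4Nr}\Big)^n\le\Big(\frac\Lambda\Delta\Big)^n.
\]

\noindent 2. Suppose that $\Delta=\Delta_{\chi_1}(x_j,x_{j'})\ge\Lambda$. For $U=\supp\tilde g_j$ and $V=\supp g_{j'}$ we have
\[
d(U,\Phi(V\cap S_{\chi_1}))\ge\Delta-3(M+1)\tau\ge\Delta/4.
\]
The second part of Proposition \ref{p:onestep} bounds the block by $M^{3/2}(\Lambda/2\Delta)^n\le(\Lambda/\Delta)^n$.
\end{proof}

\subsection{Propagation with a weight}

\begin{lemma}\label{l:escape}
There is a $1$-Lipschitz function $D:\T\to[0,1]$ such that
\[
D(My)\ge MD(y)\quad(y\in S_\chi),\qquad |\{D\le r\}|\le Cr^{1-\delta}\quad(r>0),
\]
where $C$ has the dependence stated in Theorem \ref{t:smooth}. If $|\A|\ge2$ and $\Cs\not\subset\supp\chi$, then $\delta$ may be replaced by some $\delta'<\delta$, with $\delta'$ and $C$ depending also on $\supp\chi$.
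\end{lemma}

\begin{proof}
1. Let $|\A|\ge2$. For a word $w\in\A^k$, $k\ge0$, write $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_k}$. Let $Z$ be the set of all points $\phi_w(0),\phi_w(1)$, and let $D$ be the distance to $Z$ on $[0,1]$. As $0,1\in Z$, this function is $1$-Lipschitz on $\T$. As $\phi_a(Z)\subset Z$, we have $D(\phi_a(x))\le D(x)/M$. For every $k$, the set $Z$ is covered by $|\A|^k$ intervals of length $M^{-k}$ and at most $2|\A|^k$ further points. Taking $M^{-k}\le r<M^{1-k}$ gives the measure bound, which is trivial for $r\ge1$.

\noindent 2. Suppose in addition that $\Cs\not\subset\supp\chi$. Choose $v\in\A^{k_0}$, $k_0\ge2$, with $\phi_v([0,1])\cap\supp\chi=\emptyset$. Now let $Z$ be the smallest set that contains $Z_0=\{0,1,\phi_v(0),\phi_v(1)\}$ and contains $\phi_a(z)$ whenever $a\in\A$ and $z\in Z\setminus\phi_v((0,1))$. Points of $\phi_v((0,1))$ do not affect the distance from $x\in\supp\chi$ to $Z$. So $D(\phi_a(x))\le D(x)/M$ still holds for such $x$.

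Write a point of $Z$ as $\phi_w(z)$, $z\in Z_0$, using as few of the permitted steps as possible. No intermediate point lies in $\phi_v([0,1])$, so $w_2w_3\dots$ does not contain $v$. There are $\OO(M^{k\delta'})$ such words of length $k$, where $M^{k_0\delta'}=|\A|^{k_0}-1$. We conclude as in Step 1.

\noindent 3. If $\A=\{a\}$, choose $0<b\le d(\supp\chi,0)$ and put $D(x)=\min(b|x-\frac a{M-1}|,x,1-x)$. On $\supp\chi$ the first entry is the smallest, which gives $D(\phi_a(x))\le D(x)/M$ there. Also $|\{D\le r\}|\le2r+2r/b$.
\end{proof}

Put $\omega_i=\max(D(x_i),8M\tau)$. Conjugating a block matrix by the diagonal weight $(\omega_j/\omega_i)^p$ multiplies its entries by $(\omega_i\omega_{j'}/\omega_{i'}\omega_j)^p$.

\begin{proposition}\label{p:weight}
Let $B=B_N(\chi)$, where $\|\chi^{(n)}\|_\infty\le(N\tau)^n$, and let $p\ge0$ satisfy $3p+4\le n$. For any numbers $|\vartheta_{i'j',ij}|\le1$, the block matrix $\mathbf B$ with entries
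\[
\vartheta_{i'j',ij}\Big(\frac{\omega_i\,\omega_{j'}}{\omega_{i'}\,\omega_j}\Big)^pB_{i'j',ij}
\]
has norm at most $C_M$. It is within $C_M(3/4)^p$ of an operator of rank at most $CN\tau^{2-2\delta}$. Here $C_M$ depends only on $M$, and $C$ only on $M$ and the constant of Lemma \ref{l:escape}.
\end{proposition}

\begin{proof}
1. Let $t$ be as in \eqref{e:t}, with $\Lambda=8M\tau$. Lemma \ref{l:escape} gives
\[
MD(x_i)\le D(x_{i'})+\Delta_\chi(x_{i'},x_i)\le\omega_{i'}+t\Lambda.
\]
As $M\ge2$ and $\Lambda\le\omega_{i'}$, it follows that $\omega_i\le t\omega_{i'}$. If $D(x_{i'})\ge2\Lambda$, this improves to $\omega_i\le\frac34t\omega_{i'}$. Likewise $\omega_{j'}\le t\omega_j$, with an extra factor $\frac34$ if $D(x_j)\ge2\Lambda$. Call a block \emph{trapped} if
\[
D(x_{i'})<2\Lambda,\qquad D(x_j)<2\Lambda,\qquad t\le2.
\]
By Proposition \ref{p:blocks}, every block of $\mathbf B$ has norm at most $t^{2p-n}\le t^{-p-4}$. Every block that is not trapped has norm at most $(3/4)^pt^{-4}$.

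\noindent 2. By Lemma \ref{l:escape}, at most $C\tau^{-\delta}$ indices $i'$ have $D(x_{i'})<2\Lambda$. For each of them, a bounded number of indices $i$ satisfy $d(x_{i'},Mx_i)\le2\Lambda$. The same holds for $(j,j')$, so there are at most $C\tau^{-2\delta}$ trapped blocks. Each is the product of $\one_{I_{i'}}\F_N^*\one_V$, where $V\supset\supp g_{j'}$ is an arc of length $2\tau$, with an operator of norm at most $4^p$. By Lemma \ref{l:rank}, it differs from an operator of rank at most $101N\tau^2$ by at most $4^p2^{-n}\le2^{-p}t^{-4}$ in norm.

\noindent 3. It remains to bound the scalar matrix with entries $t^{-4}$. We have
\[
t^{-4}\le\min\Big(1,\frac\Lambda{d(x_{i'},Mx_i)}\Big)^2\min\Big(1,\frac\Lambda{d(x_j,Mx_{j'})}\Big)^2.
\]
Since $\Lambda=8M\tau$ and $i\mapsto Mi$ is at most $M$-to-one on $\Z/Q\Z$, the row and column sums are bounded in terms of $M$. Schur's test finishes the proof.
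\end{proof}

\section{Weyl bounds}

We pass from singular values to eigenvalues as follows.

\begin{lemma}\label{l:weyl}
Let $\mathbf B$ be a matrix of norm at most $C$ that is within $C(3/4)^p$ of a matrix of rank at most $r$. If $C(3/4)^{p/2}<M^{-\nu}$, then $\mathbf B$ has at most $2r$ eigenvalues with $|\lambda|\ge M^{-\nu}$.
\end{lemma}

\begin{proof}
Suppose there are $m>2r$ of them. By Weyl's inequality, the product of their moduli is at most the product of the $m$ largest singular values. Thus $M^{-\nu m}\le C^m(3/4)^{pm/2}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}
Put $p=(n-4)/3$. Choose $C_0\ge M+2$ so that $n\ge C_0\nu$ and $\nu\ge1$ imply $C_M(3/4)^{p/2}<M^{-\nu}$. Let
\[
\tau_0=\max\big(\sqrt{8n/N},\ N^{-1}\|\chi^{(n)}\|_\infty^{1/n}\big).
\]
To prove \eqref{e:main} we must show that $\NN(\nu)\le CN\tau_0^{2-2\delta}$. If $\tau_0>1/4$, this follows from $\NN(\nu)\le N$. Otherwise take $Q=\lfloor1/\tau_0\rfloor$, so that $\tau_0\le\tau\le2\tau_0$. The matrix $\mathbf B$ of Proposition \ref{p:weight} with $\vartheta\equiv1$ has the same nonzero eigenvalues as $B_N$, and Lemma \ref{l:weyl} gives the claim.

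For \eqref{e:sj}, take $n=\lceil C_0\nu\rceil$ and $N\ge\|\chi^{(n)}\|_\infty^{2/n}$. The version with $\delta'$ follows in the same way from the last part of Lemma \ref{l:escape}.\qed

\subsection{Proof of Theorem \ref{t:gevrey}}
Part (a) is \eqref{e:main} with $n=\lceil C_0\nu\rceil$, since $\|\chi^{(n)}\|_\infty^{1/n}\le Cn^s$. For part (b), we use a second weight to suppress the part of $\chi$ away from $\Cs$. We may assume that $N$ is large.

\smallskip
\noindent 1. The hypothesis forces $0,M-1\notin\A$, so $d(0,\Cs)\ge1/(M-1)$. For $x\in[0,1]$, either $d(x,\Cs)$ equals the distance from $x$ to $\Cs$ in $\R$, or it is at least $1/(M-1)$. In both cases
\[
d(\phi_a(x),\Cs)\le(1-1/M)\,d(x,\Cs),\qquad a\in\A.
\]
Fix $b>0$ such that $\chi=1$ where $d(\cdot,\Cs)\le5b$, and put $G=\max(d(\cdot,\Cs)-b,0)$. The last inequality gives $d(x,\Cs)\le(1-1/M)d(x',\Cs)+\Delta_\chi(x',x)$. Therefore
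\begin{equation}\label{e:G}
\Delta_\chi(x',x)\le b/M\quad\Longrightarrow\quad G(x)-G(x')\le-G(x')/M.
\end{equation}

\noindent 2. Take an integer $1\le p\le C\nu$ with $(C_M+1)(3/4)^{p/2}<M^{-\nu}$, and put
\[
A=5M/b,\qquad n=\big(\lceil4(A+5)/\epsilon\rceil+M+7\big)p,\qquad Q=\big\lfloor\sqrt{N/(8n)}\big\rfloor.
\]
Smoothing the indicator of $\{d(\cdot,\Cs)\le4b\}$ as in \S\ref{s:squares}, at scale $b$, gives a cutoff $\chi_\flat\le\chi$ with $\|\chi_\flat^{(n)}\|_\infty\le(4n/b)^n\le(N\tau)^n$. The difference $\chi_\sharp=\chi-\chi_\flat$ is supported in $\{d(\cdot,\Cs)\ge3b\}$. Write
\begin{equation}\label{e:split}
B_N=B_N(\chi_\flat,\chi_\flat)+B_N(\chi_\sharp,\chi)+B_N(\chi_\flat,\chi_\sharp).
\end{equation}
All three terms satisfy \eqref{e:R} with $R=Cn^s$. Since $\nu\le N^{1/s-\epsilon}$, Proposition \ref{p:blocks} applies to them with $\Lambda=N^{-\epsilon/3}$. Call a block of one of these terms \emph{close} if both quantities $\Delta$ in \eqref{e:t} are at most $b/M$. The other blocks have norm at most $N^{-\epsilon n/4}\le N^{-(A+5)p}$.

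\noindent 3. Conjugate by $(\omega_j/\omega_i)^pN^{Ap(G(x_j)-G(x_i))}$. The first factor multiplies each block by at most $\tau^{-2p}\le N^p$. The second multiplies it by
\[
\vartheta=N^{Ap(G(x_i)-G(x_{i'})+G(x_{j'})-G(x_j))}\le N^{Ap}.
\]
On close blocks, $\vartheta\le1$ by \eqref{e:G}. On close blocks of the last two terms of \eqref{e:split}, one of $G(x_j),G(x_{i'})$ is at least $b$, so $\vartheta\le N^{-5p}$.

Thus every conjugated block, other than the close blocks of the first term, has norm at most $N^{-4p}$. There are at most $3Q^4\le3N^2$ of them, so together they contribute at most $(3/4)^p$. Proposition \ref{p:weight} applies to the close blocks of the first term. Lemma \ref{l:weyl} now gives $\NN(\nu)\le CN\tau^{2-2\delta}\le CN^\delta\nu^{1-\delta}$.\qed

\section{Lower bounds}

In this section $0,M-1\notin\A$. We first build oscillating complex cutoffs for which $B_N$ permutes a family of wave packets near $\Cs\times\Cs$. We then return to real cutoffs using the coefficients of
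\[
\det(I+zB_N(\chi))=\sum_{m=0}^N\sigma_m(\chi)z^m.
\]
Each $\sigma_m$ is a homogeneous polynomial of degree $2m$ in the values of $\chi$.

\subsection{Preliminaries}

\begin{lemma}\label{l:poly}
Let $P$ be a complex polynomial in $n$ variables of degree at most $2m$. Let $P_{2m}$ be its homogeneous part of degree $2m$, and put $\|P\|=\max_{[-1,1]^n}|P|$.
\begin{enumerate}
\item[(a)] For nonzero $v\in\mathbb C^n$, we have $|P_{2m}(v)|\le(18\|v\|_\infty)^{2m}\|P\|$.
\item[(b)] If $m\ge1$, $P\ne0$, $0<\eta<1$, and $X$ is uniform on $[-1,1]^n$, then $|P(X)|\ge(\eta/5n)^{2m}\|P\|$ with probability at least $1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bernstein's lemma, a polynomial of degree at most $2m$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^{2m}\le3^{2m}$ on the unit disk. Apply this in each variable to $P\big((z_1\operatorname{Re}v+z_2\operatorname{Im}v)/(2\|v\|_\infty)\big)$. Cauchy's estimate on the line through $(1,i)$ then gives (a).

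The inequality of Brudnyi--Ganzburg \cite{BG} gives $\|P\|\le(4n/\eta)^{2m}\sup_\Omega|P|$ for real $P$ and any $\Omega\subset[-1,1]^n$ of relative measure at least $\eta$. It extends to complex $P$ by considering $\operatorname{Re}(e^{i\theta}P)$. This gives (b).
\end{proof}

For $L\in\{K,N\}$, $\rho=(x,\xi)\in\R^2$ and a Schwartz function $f$, define
\[
T^L_\rho f(z)=e^{2\pi i\sqrt L\xi z}f(z-\sqrt Lx),\qquad
W^L_\rho f(j)=L^{-1/4}\sum_{j'\equiv j\bmod L}T^L_\rho f(j'/\sqrt L).
\]
The Poisson summation formula gives
\begin{gather}
\F_LW^L_{x,\xi}f=e^{2\pi iLx\xi}\,W^L_{\xi,-x}\hat f,\label{e:FW}\\
\langle W^N_\rho f,W^N_{\rho'}g\rangle=\sum_{h\in\Z^2}c_h\langle T^N_{\rho-\rho'+h}f,g\rangle_{L^2(\R)}.\label{e:gram}
\end{gather}
The $c_h$ are unimodular and independent of $f,g$, and $c_0=1$ if $\rho=\rho'$.

Let $\tau=M^{-k}$, and put $x_w=\sum_{i=1}^kw_iM^{-i}$ for $w\in\A^k$. These are distinct multiples of $\tau$, each within $\tau$ of $\Cs$. To $(a,w,v)\in\A\times\A^k\times\A^k$ we attach the points
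\begin{equation}\label{e:rho}
\begin{aligned}
\rho&=(y,\xi)=\Big(\frac{a+x_w}M,\ x_v+\frac{\tau w_k}M\Big),\\
\rho^+&=(y^+,\xi^+)=\Big(x_w+\frac{\tau v_k}M,\ \frac{a+x_v}M\Big).
\end{aligned}
\end{equation}
The points $\rho$ are distinct. They form a set $\Gamma\subset(\tau/M)\Z^2\cap[0,1)^2$ with $|\Gamma|=|\A|\tau^{-2\delta}$. The point $\rho^+$ is the element of $\Gamma$ attached to $(w_1,\,w_2\dots w_kv_k,\,av_1\dots v_{k-1})$. This is a cyclic shift of the word $v_k\dots v_1aw_1\dots w_k$, so \emph{the map $\rho\mapsto\rho^+$ permutes $\Gamma$}.

For $\gamma\in\{1,i\}$, set
\[
\psi^\gamma_w(x)=\exp\Big(\pi i\gamma K(x-x_w)^2-2\pi iK\frac{\tau w_k}M(x-x_w)\Big).
\]
The linear term in the phase will turn the baker's map into the permutation $\rho\mapsto\rho^+$. For $\gamma=1$, the quadratic term will make the orbits of this permutation elliptic.

\subsection{A cutoff with elliptic dynamics}
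Let $\chi_0$ be as in Theorem \ref{t:lower}. Fix $k_0\ge1$ such that $\chi_0$ is bounded away from zero on the $2M^{-k_0}$-neighborhood of $\Cs$.

\begin{proposition}\label{p:elliptic}
Fix $\epsilon>0$. Let $N$ be sufficiently large, and let $k\ge k_0$ satisfy $\tau\ge N^{-1/2+\epsilon}$. There is a complex trigonometric polynomial $q$ of degree at most $2N\tau$, with coefficients bounded by $C$ and $|\chi_0q|\le1$, such that $B_N(\chi_0q)$ has at least $cN\tau^{2-2\delta}$ eigenvalues with $|\lambda|>1/4$. The constants $c,C>0$ do not depend on $N$ or $k$.
\end{proposition}

\begin{proof}
1. Take $\beta\in C_c^\infty((-\frac12,\frac12);[0,1])$ equal to $1$ on $[-\frac14,\frac14]$, and put
\[
\psi(x)=\sum_{w\in\A^k}\beta\Big(\frac{x-x_w}\tau\Big)\psi_w^1(x).
\]
The terms have disjoint supports, so $|\psi|\le1$. In the contribution of $w$ to the $j$-th Fourier coefficient of $\psi/\chi_0$, substitute $x=x_w+\tau t$. The phase has derivative $2\pi(K\tau^2(t-w_k/M)-j\tau)$, of modulus at least $\pi|j|\tau$ when $|j|>2N\tau$. Integrating by parts and summing over $w$, we find that these coefficients are $\OO((|j|\tau)^{-\infty})$.

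Let $q$ be the Fourier series of $\psi/\chi_0$ truncated to $|j|\le2N\tau$. Since $N\tau^2\ge N^{2\epsilon}$, we have $\chi_0q=\psi+\OO(N^{-\infty})$. After dividing $q$ by a constant $1+\OO(N^{-\infty})$, we may assume $|\chi_0q|\le1$. Then $\tilde B=B_N(\chi_0q)$ is a contraction, and $\tilde B=B_N(\psi)+\OO(N^{-\infty})$.

\noindent 2. Given $f$, define $f_1,\dots,f_6$ by
\begin{gather*}
f_1(z)=M^{-1/4}f(z/\sqrt M),\qquad f_2=e^{\pi iz^2}f_1,\qquad f_3=\hat f_2,\\
f_4=e^{\pi iz^2}f_3,\qquad f_5(z)=M^{1/4}f_4(\sqrt Mz),\qquad\hat f_6=f_5.
\end{gather*}
Each step is a unitary metaplectic operator \cite[Chapter 4]{Fo}. Composing the six linear maps shows that $\mathcal U:f\mapsto f_6$ quantizes
\[
(z,\zeta)\mapsto(-\zeta,\ z+\zeta/M).
\]
This map has trace $1/M\in(-2,2)$, so it is conjugate in $\mathrm{SL}_2(\R)$ to a rotation. Hence there is a fixed metaplectic $\mathcal V$ such that $\mathcal V^{-1}\mathcal U\mathcal V$ is diagonal in the Hermite basis. Let $H_J$ be the image under $\mathcal V$ of the span of the first $J$ Hermite functions. Then $\mathcal UH_J=H_J$.

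Metaplectic conjugates of $z$ and $\partial_z$ are linear combinations of the creation and annihilation operators. These have norm $\OO(\sqrt J)$ on the span of the first $2J$ Hermite functions. So if $f\in H_J$ and $F$ is one of $f,\hat f,f_1,\dots,f_6$, then
\[
\|z^JF\|_\infty\le\|z^JF\|_{H^1}\le(C_1\sqrt J)^J\|f\|_{L^2},
\]
with $C_1$ depending only on $M$. Put $z_0=\sqrt K\tau/(4M)$ and $J=\lfloor(z_0/2C_1)^2\rfloor\asymp N\tau^2$. Then
\begin{equation}\label{e:tail}
|F(z)|\le2^{-J}(z_0/|z|)^J\|f\|_{L^2},\qquad 2^{-J}=\OO(N^{-\infty}).
\end{equation}

\noindent 3. By \eqref{e:tail}, the terms with $|j'/L-x|>\tau/(4M)$ contribute $\OO(N^{-\infty})\|f\|$ to $W^L_{x,\xi}F$. Also $\psi=\psi_w^1$ within $\tau/4$ of $x_w$. Using \eqref{e:FW} and the notation \eqref{e:rho}, we obtain
\begin{align*}
W^N_\rho f&\xrightarrow{\ \Pi_a\ }W^K_{x_w,\xi}f_1\xrightarrow{\ \psi_K\ }W^K_{x_w,x_v}f_2\xrightarrow{\ \F_K\ }W^K_{x_v,-x_w}f_3\\
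&\xrightarrow{\ \psi_K\ }W^K_{x_v,-y^+}f_4\xrightarrow{\ \Pi_a^*\ }W^N_{\xi^+,-y^+}f_5\xrightarrow{\ \F_N^*\ }W^N_{\rho^+}\,\mathcal Uf.
\end{align*}
Each arrow holds up to a unimodular constant independent of $f$ and an error $\OO(N^{-\infty})\|f\|$. Moreover $\Pi_{a'}W^N_\rho f=\OO(N^{-\infty})\|f\|$ for $a'\ne a$. Define $\mathbf W:\bigoplus_{\rho\in\Gamma}H_J\to\ell^2_N$ by $\mathbf W(f_\rho)=\sum_\rho W^N_\rho f_\rho$. Since $\rho\mapsto\rho^+$ is a permutation, there is a unitary $\mathbf U$ with
\[
\tilde B\mathbf W=\mathbf W\mathbf U+\OO(N^{-\infty}).
\]
In \eqref{e:gram}, a nonzero vector $\rho-\rho'+h$ lies in $(\tau/M)\Z^2$. The corresponding operator $T^N$ translates $f$ or $\hat f$ by at least $2z_0$. Summing the tails \eqref{e:tail} therefore gives $\mathbf W^*\mathbf W=I+\OO(N^{-\infty})$. So the range of $\mathbf W$ has dimension $J|\Gamma|\ge cN\tau^{2-2\delta}$. Iterating the last display, we get $\|\tilde B^{4N}u\|\ge\frac12\|u\|$ on this range.

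\noindent 4. Let $H'$ be the sum of the generalized eigenspaces of $\tilde B$ with $|\lambda|\le1/4$. In a suitable orthonormal basis, $\tilde B|_{H'}$ is a diagonal matrix plus a strictly triangular matrix of norm at most $2$. A terminating Neumann series bounds its resolvent on $|z|=1/2$ by $4\sum_{h<N}8^h\le8^N$. Cauchy's formula then gives $\|\tilde B^{4N}|_{H'}\|\le2^{-N}$. Thus $H'$ meets the range of $\mathbf W$ only in $0$, and $H'$ has codimension at least $J|\Gamma|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}
The upper bound is \eqref{e:gev}. For the lower bound, apply Proposition \ref{p:elliptic} with $\epsilon=1/(4s)$. Let $m_0\ge cN\tau^{2-2\delta}$ be the number of eigenvalues of $B_N(\chi_0q)$ with $|\lambda|>1/4$, and put $\mu=(N\tau)^{1/s}\ge N^{1/(2s)}$.

\smallskip
\noindent 1. Jensen's formula on $|z|=N^3$ gives $\sum_m|\sigma_m(\chi_0q)|N^{3m}\ge(N^3/4)^{m_0}$. Since $|\sigma_m(\chi_0q)|\le N^m$, the terms with $m<m_0/2$ add up to at most $2N^{2m_0}$. So for large $N$ there is a deterministic $m\ge m_0/2$ with
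\[
|\sigma_m(\chi_0q)|\ge N^{-3m}.
\]

\noindent 2. Condition on the $X_j$ with $|j|>2N\tau$. Then $P=\sigma_m(\chi)$ is a polynomial of degree at most $2m$ in at most $5N$ remaining variables, and
\[
P_{2m}(v)=\sigma_m\Big(\varepsilon\chi_0\sum_{|j|\le2N\tau}e^{-|j|^{1/s}}v_je_j\Big).
\]
This equals $\sigma_m(\chi_0q)$ for some complex $v$ with $\|v\|_\infty\le Ce^{2\mu}$. By Lemma \ref{l:poly}, with probability at least $1-N^{-3}$,
\[
|\sigma_m(\chi)|\ge(25N^4)^{-2m}(Ce^{2\mu})^{-2m}N^{-3m}\ge e^{-C\mu m}.
\]
Order the eigenvalues of $B_N(\chi)$ so that $1\ge|\lambda_1|\ge|\lambda_2|\ge\cdots$. Then
\[
|\sigma_m(\chi)|\le N^m|\lambda_1\cdots\lambda_m|\le N^m|\lambda_{\lceil m/2\rceil}|^{m/2}.
\]
On the event above, we conclude that for a constant $C_2$,
\begin{equation}\label{e:low}
\NN(C_2\mu)\ge m/2\ge cN\tau^{2-2\delta}.
\end{equation}

\noindent 3. For each $N$ there are $\OO(\log N)$ admissible values of $k$. By the Borel--Cantelli lemma, almost surely \eqref{e:low} holds for all of them once $N$ is large. Given $\nu$ in the stated range, take the least $k\ge k_0$ with $C_2\mu\le\nu$. Then
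\[
\tau\ge c\,\nu^s/N\ge cN^{-\frac12+\frac1{4s-2}}.
\]
So $k$ is admissible for large $N$, and \eqref{e:low} gives $\NN(\nu)\ge cN(\nu^s/N)^{2-2\delta}$, as claimed.\qed

\subsection{Proof of Theorem \ref{t:fixed}}
Now $E=N\tau^2$ will be comparable to $\nu$, so it is large but stays bounded as $N\to\infty$. The interaction between packets is no longer $\OO(N^{-\infty})$, and we use Gaussians to open a gap in the spectrum. Fix $\chi_0\in\mathcal G^2_c$ equal to $1$ near $\Cs$, and put $\psi=\sum_{w\in\A^k}\psi_w^i$. For large $E$ we have $|\psi|\le2$. Constants below do not depend on $E$ or $N$.

\smallskip
\noindent 1. Up to $\OO(e^{-cN})$, the operator $B_N(\chi_0\psi)$ is the sum over $(a,w,v)$ of
\[
\F_N^*\Pi_a^*(\psi_v^i)_K\F_K(\psi_w^i)_K\Pi_a.
\]
For $j=l+aK$ with $0\le l<K$, the $(j',j)$ entry of this term is
\[
\frac{\sqrt M}N\,e^{2\pi ij'a/M}\,\psi_w^i(l/K)\sum_{m=0}^{K-1}\psi_v^i(m/K)\,e^{2\pi im(j'/N-l/K)}.
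\]
Extend the sum to $m\in\Z$ and apply Poisson summation. The points $x_w,x_v$ stay away from $0$ and $1$, so only the central term matters. Up to a unimodular constant and an error $\OO(e^{-cN})$, the entries for all $0\le j,j'<N$ are
\[
N^{-1/2}e^{2\pi i(\xi^+j'-\xi j)}\,\mathcal K\Big(\frac{j'-Ny^+}{\sqrt N},\frac{j-Ny}{\sqrt N}\Big),\qquad
\mathcal K(z',z)=e^{-\pi(z'^2/M-2zz'+2Mz^2)}.
\]

\noindent 2. Put $\alpha=M+\frac1{2M}$ and $b=M-\frac1{2M}$. As an operator, $\mathcal K=e^{\pi bz^2}\mathcal Me^{-\pi bz^2}$, where $\mathcal M$ has kernel $e^{-\pi(\alpha z'^2-2zz'+\alpha z^2)}$. By Mehler's formula, $\mathcal M$ is positive with simple eigenvalues $\kappa^{h+1/2}$, $h\ge0$, where $\kappa=\alpha-\sqrt{\alpha^2-1}$. Its powers $\mathcal M^t$ have decaying Gaussian kernels depending continuously on $t>0$. The quadratic form in $\mathcal K$ is positive definite. So for a small fixed $t>0$, both
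\[
\mathcal X=e^{\pi bz^2}\mathcal M^{1-t},\qquad\mathcal Y=\mathcal M^te^{-\pi bz^2}
\]
have decaying Gaussian kernels. They satisfy $\mathcal X\mathcal Y=\mathcal K$ and $\mathcal Y\mathcal X=\mathcal M$.

On $\bigoplus_{\rho\in\Gamma}L^2(\R)$, define $\mathbf X(f_\rho)=\sum_\rho W^N_\rho\mathcal Xf_\rho$ and $\mathbf Y^*(f_\rho)=\sum_\rho W^N_\rho\mathcal Y^*f_\rho$. Step 1 says that
\[
B_N(\chi_0\psi)=\mathbf X\mathbf P\mathbf Y+\OO(e^{-cN}),
\]
where $\mathbf P$ permutes the summands and multiplies them by unimodular constants. A Gaussian integration gives $\|\mathcal YT^N_\zeta\mathcal X\|\le Ce^{-cN|\zeta|^2}$ for $\zeta\in\R^2$. So \eqref{e:gram} and Schur's test give $\mathbf Y\mathbf X=I\otimes\mathcal M+\OO(e^{-cE})$. The same argument applied to $\mathbf X^*\mathbf X$ and $\mathbf Y\mathbf Y^*$ gives $\|\mathbf X\|,\|\mathbf Y\|\le C$.

For an integer $J\ge1$, the normal operator $\mathbf P(I\otimes\mathcal M)$ has $m_0=J|\Gamma|$ eigenvalues outside the circle $|z|=\kappa^J$. Its resolvent on this circle is $\OO(\kappa^{-J})$. Take $J=\lfloor c_1E\rfloor$ with $c_1>0$ small. For large $E$, the same two statements then hold for $\mathbf P\mathbf Y\mathbf X$. They pass to $\mathbf X\mathbf P\mathbf Y$, since
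\[
(z-\mathbf X\mathbf P\mathbf Y)^{-1}=z^{-1}\big(I+\mathbf X(z-\mathbf P\mathbf Y\mathbf X)^{-1}\mathbf P\mathbf Y\big).
\]
Hence for large $N$, the operator $B_N(\chi_0\psi)$ has $m_0\ge cN^\delta E^{1-\delta}$ eigenvalues with $|\lambda|>\kappa^J$.

\noindent 3. By Jensen's formula on $|z|=\kappa^{-2J}$, some $m$ satisfies
\[
|\sigma_m(\chi_0\psi)|\,(2\kappa^{-2J})^m\ge\tfrac12\kappa^{-Jm_0}.
\]
By Lemma \ref{l:poly}(a), there are $t_1,t_2\in[-1,1]$ such that
\[
\chi=\chi_0\cdot\Big(\frac12+\frac{t_1\operatorname{Re}\psi+t_2\operatorname{Im}\psi}8\Big)\in C_c^\infty((0,1);[0,1])
\]
has $|\sigma_m(\chi)|\ge144^{-2m}|\sigma_m(\chi_0\psi)|$. The eigenvalues $\lambda_j$ of $B_N(\chi)$ therefore satisfy
\begin{equation}\label{e:logsum}
\sum_j\log\big(1+C\kappa^{-2J}|\lambda_j|\big)\ge cJm_0.
\end{equation}

We have $|\psi(x+iy)|\le2e^{\pi Ky^2+2\pi K\tau|y|}$. Cauchy's estimates with radius $\min(\sqrt{n/N},n/(N\tau))$ and the Leibniz rule give
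\begin{equation}\label{e:der}
\|\chi^{(n)}\|_\infty^{1/n}\le C\big(\sqrt{N(n+E)}+n^2\big),\qquad n\ge1.
\end{equation}
Theorem \ref{t:smooth} then gives $\NN(h)\le CN^\delta h^4$ for all $h\ge J$. Fix an integer $A\ge1$ with $M^{-A/2}\le\kappa^2$. The eigenvalues with $|\lambda_j|<M^{-AJ}$ contribute at most
\[
C\kappa^{-2J}N^\delta\sum_{h\ge AJ}M^{-h}(h+1)^4\le CN^\delta
\]
to \eqref{e:logsum}. For large $E$, this is less than half of the right-hand side. Every other eigenvalue contributes at most $CJ$, so $\NN(AJ)\ge cm_0$.

Finally, given $\nu\ge\nu_0$ and a large $N$, take the least $k$ with $Ac_1NM^{-2k}\le\nu$. Then $E\asymp\nu$ and $AJ\le\nu$, so $\NN(\nu)\ge cN^\delta\nu^{1-\delta}$. The required bound on $\chi^{(n)}$ follows from \eqref{e:der}.\qed

\end{document}
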